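\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\calZ}{\mathfrak{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gal}{\operatorname{Gal}}

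\begin{document}

\title{Weierstrass mock modular forms and algebraic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11G40, 11J85, 11J89}

\begin{abstract}
Alfes, Griffin, Ono and Rolen lifted the Weierstrass mock modular form of an elliptic curve $E/\Q$ to a harmonic Maass form of weight $1/2$. For square-free conductor, they showed that its holomorphic coefficient of index $d$ is transcendental exactly when $L'(E_d,1)\neq0$, and that the coefficient of index $d'$ of its shadow is nonzero exactly when $L(E_{d'},1)\neq 0$. For every conductor, we prove that these two coefficients are \emph{algebraically independent} exactly when $L'(E_d,1)L(E_{d'},1)\neq 0$. We also prove that among the holomorphic coefficients attached to any three twists with nonzero central derivative, two are algebraically independent. Both results follow from a theorem on values of the Weierstrass $\zeta$-function.
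\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Ramanujan's mock theta functions have integer coefficients, but other {\it mock modular forms} of weight $1/2$ behave very differently. Bruinier and Ono \cite{BO} discovered that the transcendence of their coefficients is governed by central derivatives of $L$-functions. Alfes, Griffin, Ono and Rolen \cite{AGOR} then constructed such forms directly from elliptic curves. Here we study the polynomial relations among the coefficients of these forms.

We begin with the construction. Let $E/\Q$ be a strong Weil curve of conductor $N$, and let $F_E(z)=\sum a_E(n)e^{2\pi inz}$ be its newform. The {\it Eichler integral}
\[
\calE_E(z):=\sum_{n\geq1}\frac{a_E(n)}{n}e^{2\pi inz}
\]
induces the modular parameterization $\phi_E\colon X_0(N)\to\C/\Lambda_E\cong E$. Let $a(\Lambda_E)$ be the covolume of $\Lambda_E$, and let $\zeta$ be its Weierstrass $\zeta$-function. There is a unique constant $S(\Lambda_E)$ for which Eisenstein's function
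\begin{equation}\label{Eis}
\calZ_E(\z):=\zeta(\z)-S(\Lambda_E)\z-\frac{\pi}{a(\Lambda_E)}\overline{\z}
\end{equation}
is $\Lambda_E$-periodic. We choose any modular function $M_E\in\Q(X_0(N))$ for which
\[
W_E(z):=\calZ_E(\calE_E(z))-M_E(z)
\]
has no poles in the upper half-plane $\h$ and has constant term $0$ at every cusp (see Lemma~\ref{input}). Then $W_E$ is a harmonic Maass form of weight $0$.

Let $\epsilon\in\{\pm1\}$ be the eigenvalue of the Fricke involution on $F_E$. We call a pair $(d,h)$ {\it admissible} if $d$ is a fundamental discriminant (possibly $1$) prime to $N$, and $h\in\Z/2N\Z$ satisfies $d\equiv h^2\pmod{4N}$. The quadratic twist $E_d$ then has root number $-\epsilon\sgn(d)$. Throughout, we fix an admissible pair $(\Delta,r)$ with
\begin{equation}\label{Delta}
\Delta\neq1,\qquad \epsilon\Delta<0,\qquad L(E_\Delta,1)\neq0 .
\end{equation}
Such pairs exist by \cite[Theorem B]{FH}. The last condition is needed to keep the lift below from being weakly holomorphic \cite[Proposition 4.4]{AGOR}.

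Let $f_E$ be the theta lift $\calI_{\Delta,r}(\tau,W_E)$ of \cite{AGOR}, multiplied by the algebraic constant specified in Section~\ref{lifts}. It is a vector-valued harmonic Maass form of weight $1/2$. With $q:=e^{2\pi i\tau}$, we write its holomorphic part and its {\it shadow} as
\[
f_E^+(\tau)=\sum_{\epsilon d\gg-\infty}c_E^+(d,h)\,q^{\epsilon d/4N}\e_h,
\qquad
\xi_{1/2}f_E(\tau)=\sum_{\epsilon d<0}b_E(d,h)\,q^{|d|/4N}\e_h .
\]
The sums run over $d\in\Z$ and $h\in\Z/2N\Z$ with $d\equiv h^2\pmod{4N}$, and $\xi_k:=2i\Im(\tau)^k\overline{\partial/\partial\overline\tau}$. The coefficients $c_E^-$ of the nonholomorphic part are related to the shadow by
\[
b_E(d,h)=-\sqrt{\pi|d|/N}\cdot\overline{c_E^-(d,h)}.
\]

The main theorem of \cite{AGOR} (Theorems 1.4 and 5.1 there) assumes that $N$ is square-free, and it considers one coefficient at a time. It shows that $b_E(d',h')$ vanishes exactly when $L(E_{d'},1)$ does. It also shows that $c_E^+(d,h)$ is rational if $L'(E_d,1)=0$, and is transcendental otherwise. We replace transcendence by algebraic independence, with no condition on $N$.

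\begin{theorem}\label{main}
Let $E/\Q$ have arbitrary conductor, and assume the notation above. The following are true:

\smallskip\noindent
(1) If $(d,h)$ and $(d',h')$ are admissible and $\epsilon d>0>\epsilon d'$, then
\[
L'(E_d,1)\,L(E_{d'},1)\neq0
\iff
c_E^+(d,h)\text{ and }b_E(d',h')\text{ are algebraically independent.}
\]
Moreover, $c_E^+(d,h)\in\Q$ if $L'(E_d,1)=0$, and $b_E(d',h')=0$ if $L(E_{d'},1)=0$.

\smallskip\noindent
(2) Let $(d_j,h_j)$, for $j=1,2,3$, be admissible pairs with distinct $d_j$, such that $\epsilon d_j>0$ and $L'(E_{d_j},1)\neq0$. Then at least two of the three numbers $c_E^+(d_j,h_j)$ are algebraically independent.

\smallskip\noindent
(3) Every coefficient $c_E^+(d,h)$ with $\epsilon d>0$, whether or not $(d,h)$ is admissible, is either algebraic or algebraically independent of each nonzero coefficient of the shadow.
\end{theorem}

Let $\calD$ be the set of those $d$ which belong to an admissible pair $(d,h)$ and satisfy $\epsilon d>0$ and $L'(E_d,1)\neq0$. This set is infinite by \cite[Theorem B]{FH}. For each $d\in\calD$ we choose such an $h$, and we put $c_E^+(d):=c_E^+(d,h)$.

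\begin{corollary}\label{cor}
For every $d\in\calD$, the numbers $c_E^+(d)$ and $c_E^+(d_1)$ are algebraically independent for all $d_1\in\calD\setminus\{d\}$, with at most one exception. In particular, the coefficients of $f_E^+$ generate a field of transcendence degree at least $2$.
\end{corollary}

\begin{remark}
Bruinier \cite{Br} expressed the holomorphic coefficients through periods of differentials of the third kind. The transcendence statements in \cite{AGOR,Br,BO} rest on results of Waldschmidt and Scholl about such periods. Those results are part of the theory of \emph{linear} relations among $1$-periods, which is now complete \cite{HW}. That theory does not exclude relations of higher degree.
\end{remark}

\begin{remark}
Goldfeld's density conjecture, whose proof is announced in \cite{OAI}, implies that the nonvanishing conditions in Theorem~\ref{main} hold for almost all admissible discriminants of the relevant sign. We do not use this.
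\end{remark}

Theorem~\ref{main} comes from a result about Weierstrass functions. Let $\Lambda\subset\C$ be a lattice with algebraic invariants $g_2$ and $g_3$. For $\lambda\in\Lambda$, let $\eta(\lambda):=\zeta(\z+\lambda)-\zeta(\z)$ be the quasi-period. Given a nonzero $\omega\in\Lambda$, we define the $\omega$-periodic function
\begin{equation}\label{Zdef}
Z(\z):=\zeta(\z)-\kappa\z,\qquad \kappa:=\eta(\omega)/\omega .
\end{equation}
We call $u\in\C\setminus\Lambda$ an {\it algebraic point} if $\wp(u)\in\Qb$.

\begin{theorem}\label{zeta}
With this notation, the following are true:

\smallskip\noindent
(1) If $u\notin\Q\Lambda$ is an algebraic point, then $Z(u)$ and $\pi/\omega$ are algebraically independent.

\smallskip\noindent
(2) If $u_1,u_2,u_3$ are algebraic points which are $\Q$-linearly independent modulo $\Q\Lambda$, then at least two of $Z(u_1),Z(u_2),Z(u_3)$ are algebraically independent.
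\end{theorem}

\begin{remark}
The closest results known to us are two theorems of Chudnovsky \cite[Chapter 7]{Ch} (see also \cite[Section 5]{WaSurvey}). They assert that $\kappa$ is algebraically independent of $\pi/\omega$, and also of $Z(u)$. Theorem~\ref{zeta}~(1) treats the remaining pair among these three numbers. Chudnovsky differentiates an auxiliary function, and this brings in $\kappa$ because $Z'=-\wp-\kappa$. Since $\kappa$ is not one of the numbers in Theorem~\ref{main}, we have to work without derivatives. We make up for this with an auxiliary function whose degree in $Z$ is much larger than the order of its poles. The use of the periodicity of $Z$ is Chudnovsky's idea. Making an auxiliary function small by the box principle, instead of prescribing its zeros, is Waldschmidt's \cite{WaInv}.
\end{remark}

\begin{remark}
The period conjecture for $1$-motives (see \cite{Be}) predicts that $\pi/\omega$ and all of the numbers $c_E^+(d)$, for $d\in\calD$, are algebraically independent. We do not prove this. Our method stops at transcendence degree $2$, and we have not been able to remove the possible exception in Corollary~\ref{cor}.
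\end{remark}

In Section~\ref{Weier} we prove Theorem~\ref{zeta}. In Section~\ref{lifts} we express the coefficients of $f_E$ and of its shadow in terms of values of $Z$ and the number $\pi/\omega$. Section~\ref{proofs} contains the proofs of Theorem~\ref{main} and Corollary~\ref{cor}, and Section~\ref{examples} contains examples.

\section{Weierstrass Theory and the proof of Theorem~\ref{zeta}}\label{Weier}

In this section $E=\C/\Lambda$ is any elliptic curve with algebraic invariants. We put $x:=\wp(\z)$ and $y:=\wp'(\z)/2$, so that
\[
E\colon\ y^2=x^3+a_4x+a_6 ,
\]
and we let $k\subset\C$ be a number field containing $a_4$ and $a_6$.

\subsection{Basic facts about the universal vector extension}\label{vector}

We recall a standard algebraic group (see \cite{Se}). Let
\[
G(\C):=\C^2/\{(\lambda,-\eta(\lambda)):\lambda\in\Lambda\},
\]
with coordinates $(\z,w)$. The functions
\[
X_0:=w+\zeta(\z),\qquad X_1:=X_0+y/x
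\]
are well defined and meromorphic on $G(\C)$. We cover $E$ by the affine curves $V_0:=E\setminus\{0\}$ and $V_1:=E\setminus\{x=0\}$. Their coordinate rings are $k[x,y]$ and $k[1/x,y/x^2]$. The coordinate $X_i$ identifies the part of $G$ above $V_i$ with $V_i\times\mathbb{A}^1$. By the addition law for $\zeta$, this makes $G$ a commutative algebraic group over $k$, with an exact sequence
\[
0\longrightarrow\Ga\longrightarrow G\longrightarrow E\longrightarrow0 .
\]
On the subgroup $\Ga=\{\z=0\}$ we have $X_1=w$. We identify $\Ga(\C)$ with $\C$ by this coordinate. Translation by $c\in\C$ then adds $c$ to both $X_0$ and $X_1$.

Every infinite algebraic subgroup of $G$ contains $\Ga$. Indeed, otherwise its identity component would be finite over $E$, and so would be an elliptic curve. Its Lie algebra would be a complex line containing two $\Z$-independent vectors $(\lambda,-\eta(\lambda))$. This contradicts Legendre's relation.

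\subsection{Functions with simple poles}

Dividing $\Lambda$ by a positive integer multiplies the numbers in Theorem~\ref{zeta} by that integer. For the rest of this section we may therefore assume that $a_4$ and $a_6$ are algebraic integers.

The derivation $\partial:=\partial/\partial\z$ on $G$ satisfies $\partial x=2y$, $\partial y=3x^2+a_4$ and $\partial X_0=-x$. We define
\[
B_j:=(X_0+\partial)^j\,1\qquad(j\geq0).
\]
Thus $B_j$ is monic of degree $j$ in $X_0$, with coefficients in $k[x,y]$. If $\sigma$ is the Weierstrass $\sigma$-function, then $X_0$ is the logarithmic derivative of $\sigma(\z)e^{w\z}$. Taylor's theorem gives
\begin{equation}\label{gen}
\sum_{j\geq0}B_j(\z,w)\frac{T^j}{j!}=\frac{\sigma(\z+T)}{\sigma(\z)}\,e^{wT},
\end{equation}
which is a form of Kronecker's classical generating function. Comparing coefficients, we obtain
\begin{equation}\label{Appell}
B_j(g+c)=\sum_{l=0}^j\binom{j}{l}B_l(g)\,c^{j-l}\qquad(g\in G(\C)\setminus\Ga,\ c\in\C).
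\end{equation}

\begin{lemma}\label{poly}
Put $\alpha:=x^{-1/2}$ and $\beta:=y\alpha^3$. Then $B_j$ is a polynomial in $x,y,X_0$, and $\alpha B_j$ is a polynomial in $\alpha,\beta,X_1$. Both polynomials have degree at most $4j+1$. Their coefficients are integers of $k$ whose conjugates have absolute value at most $e^{O(j\log(j+1))}$. In particular, $B_j$ has at most a simple pole along $\Ga$.
\end{lemma}

\begin{proof}
The equation of $E$ gives
\[
\partial\alpha=-\beta,\qquad \partial\beta=-2a_4\alpha^3-3a_6\alpha^5,\qquad \partial X_1=-a_4\alpha^2-2a_6\alpha^4 .
\]
Since $\partial\alpha/\alpha=-y/x$, we have $\alpha B_j=(X_1+\partial)^j\alpha$. In either set of variables, an application of $X_i+\partial$ raises the degree $m$ of a polynomial by at most $4$. Under each embedding of $k$, it multiplies the sum of the absolute values of the coefficients by $O(m+1)$. The bounds follow by induction. The last claim holds because $\alpha$ is a local analytic parameter at $0\in E$, while $\beta$ and $X_1$ are holomorphic along $\Ga$.
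\end{proof}

For integers $D,J\geq2$, we shall work with the linearly independent functions
\begin{equation}\label{basis}
x^iB_j\qquad(0\leq i<D,\ \ 0\leq j<J).
\end{equation}
We need an arithmetic estimate, a zero estimate and an analytic estimate for them. The point of the first one is that $|s|^2$ is multiplied by $D$ and not by $J$.

\begin{lemma}\label{height}
Fix $\gamma_1,\dots,\gamma_n\in G(k)$. Let $s_1,\dots,s_n$ be positive integers with $|s|:=\max s_l\leq J$, and suppose that $\gamma:=\sum s_l\gamma_l\notin\Ga$. Then there is a positive integer $\nu$ such that the numbers $\nu\cdot(x^iB_j)(\gamma)$, for $i<D$ and $j<J$, are algebraic integers whose conjugates have absolute value at most
\[
\exp\big(O(D|s|^2+J\log J)\big).
\]
The implied constant is independent of $s$, $D$ and $J$.
\end{lemma}

\begin{proof}
Let $a,b,c\in\{0,1\}$. The function $X_c(g+g')-X_a(g)-X_b(g')$ is invariant under $\Ga\times\Ga$. It is therefore a regular function on the closed subvariety
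\[
\{(P,P',P'')\in V_a\times V_b\times V_c:\ P+P'=P''\}.
\]
Hence it is given by a fixed polynomial over $k$ in the affine coordinates of $P$, $P'$ and $P''$.

Let $v$ be a place of $k$. For $g\in G(k)$, put $X^{(v)}(g):=X_0(g)$ if $|x(g)|_v\leq1$, and put $X^{(v)}(g):=X_1(g)$ otherwise (including when $g\in\Ga$). In the chart so chosen, the affine coordinates of the image of $g$ in $E$ are bounded at $v$. They are bounded by $1$ if $v$ is finite. Consequently
\[
|X^{(v)}(g+g')-X^{(v)}(g)-X^{(v)}(g')|_v\leq C_v,
\]
with constants $C_v$ which equal $1$ for almost all $v$. By induction, $|X^{(v)}(\gamma)|_v$ is $O(|s|)$ at the infinite places. It is bounded independently of $s$ at each finite place, and it is at most $1$ outside a fixed finite set of places.

We apply Lemma~\ref{poly} in the chart chosen at $v$, noting that $\beta^2=1+a_4\alpha^4+a_6\alpha^6$. For $j<J$ this gives
\[
\log|B_j(\gamma)|_v\leq\tfrac12\log^+|x(\gamma)|_v+C_v'\,J\log J,
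\]
with constants $C_v'$ which vanish for almost all $v$. The logarithmic height of $x(\gamma)$ is $O(|s|^2)$, because the N\'eron--Tate height is quadratic. Summing over $v$, we find that the vector of values of \eqref{basis} at $\gamma$ has logarithmic height $O(D|s|^2+J\log J)$. One of its entries is $1$, so we may take for $\nu$ the norm of its denominator ideal.
\end{proof}

The zero estimate is of the type introduced by Masser and W\"ustholz \cite{MW}. On a surface it has a short direct proof.

\begin{lemma}\label{zero}
Let $\Omega$ be a finite subset of a torsion-free subgroup of $G(\C)$, such that $\Omega\cup(\Omega+\Omega)$ does not meet $\Ga$. Suppose that $|\Omega|>4DJ$, and that the image of $\Omega$ in $E$ has more than $2D$ elements. Then no nonzero linear combination $F$ of the functions \eqref{basis} vanishes on all of $\Omega\cup(\Omega+\Omega)$.
\end{lemma}

\begin{proof}
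We complete $G$ to a $\mathbb{P}^1$-bundle over $E$ by adding a section $\Sigma$ at infinity, and we let $\Phi$ be the fiber above $0$. Since $X_1-X_0$ is a function on $E$, the normal bundle of $\Sigma$ is trivial. Thus $\Sigma^2=\Phi^2=0$ and $\Sigma\cdot\Phi=1$, and both $\Sigma$ and $\Phi$ are nef. Translations of $G$ extend to this surface, and they preserve numerical classes.

By Lemma~\ref{poly}, the divisor $C:=\operatorname{div}(F)+J\Sigma+2D\Phi$ is effective. It is nef, and $C^2=4DJ$. At most $C\cdot\Sigma=2D$ of its irreducible components are fibers, and at most $C\cdot\Phi=J$ are not.

Let $Y\neq\Sigma$ be a component of $C$. If $Y$ is a fiber, then its translates by $\Omega$ include more than $2D$ distinct fibers. If not, then its stabilizer does not contain $\Ga$, and so it is finite. In this case $Y$ has $|\Omega|>J$ distinct translates by $\Omega$. Either way, there is a $g\in\Omega$ for which $Y+g$ is not a component of $C$.

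Now suppose that $F$ vanishes on $\Omega\cup(\Omega+\Omega)$. The translate $C-g$ contains $\Omega$ and does not contain $Y$. Hence $|\Omega\cap Y|\leq Y\cdot C$. Every point of $\Omega$ lies on some such $Y$. Summing over $Y$ gives $|\Omega|\leq C^2=4DJ$, a contradiction.
\end{proof}

For the analytic estimate we consider the homomorphism
\[
\varphi\colon\C\to G(\C),\qquad \varphi(\z):=(\z,-\kappa\z).
\]
It has period $\omega$, and $X_0\circ\varphi=Z$. The entire function $\vartheta(\z):=\sigma(\z)e^{-\kappa\z^2/2}$ satisfies $\vartheta(\z+\omega)=\pm\vartheta(\z)$.

\begin{lemma}\label{Fourier}
There is a constant $C_0\geq1$, depending only on $\Lambda$ and $\omega$, with the following property. For $i<D$ and $j<J$, the function $\vartheta^{2D}\cdot(x^iB_j)\circ\varphi$ is entire and $\omega$-periodic. The coefficient of $\exp(2\pi\sqrt{-1}\,m\z/\omega)$ in its Fourier series has absolute value at most
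\[
J!\,\exp\Big(C_0D-\frac{m^2}{C_0D}\Big).
\]
\end{lemma}

\begin{proof}
Put $\rho:=\Im(\z/\omega)$. The entire functions $\vartheta^2$ and $\vartheta^2\wp$ are $\omega$-periodic and bounded by $e^{O(1+|\z|^2)}$. They are therefore bounded by $e^{O(1+\rho^2)}$. By \eqref{gen} we have
\[
\sum_{j\geq0}\vartheta(\z)B_j(\varphi(\z))\frac{T^j}{j!}=\vartheta(\z+T)e^{\kappa T^2/2}.
\]
So $\vartheta\cdot B_j\circ\varphi$ is entire, and Cauchy's inequality on $|T|=1$ bounds it by $j!\,e^{O(1+\rho^2)}$. The function in the lemma equals $\vartheta^{2D-2i-1}(\vartheta^2\wp)^i(\vartheta\cdot B_j\circ\varphi)$. It is thus entire, $\omega$-periodic, and bounded by $J!\,e^{CD(1+\rho^2)}$ for some constant $C\geq1$. Its $m$th Fourier coefficient is at most $J!\,e^{CD(1+\rho^2)+2\pi m\rho}$ for every real $\rho$. We take $\rho=-\pi m/CD$.
\end{proof}

\subsection{Proof of Theorem~\ref{zeta}}

We use the following case of Gelfond's criterion, in the form due to Brownawell \cite{Bro} and Waldschmidt \cite[Chapter 5]{WaLN}.

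\begin{proposition}\label{Gelfond}
Let $\theta\in\C$ and $0<a\leq b$. Suppose that for every large integer $t$ there is a nonzero $R_t\in\Z[T]$ of degree $O(t^a)$, with coefficients of absolute value at most $e^{O(t^b)}$, such that $t^{-a-b}\log|R_t(\theta)|\to-\infty$. Then $\theta$ is algebraic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{zeta}]
We treat both parts together. In part (2) let $n:=3$. In part (1) let $n:=2$ and $u_1:=u$, and choose $u_2\in\Lambda\setminus\Q\omega$. In both cases we can write
\[
\varphi(u_l)=\gamma_l+c_l,\qquad \gamma_l\in G(\Qb),\quad c_l\in\C\qquad(1\leq l\leq n).
\]
If $u_l\notin\Lambda$, we take for $\gamma_l$ the point above $u_l$ with $X_0=0$, so that $c_l=Z(u_l)$. For the period $u_2$ in part (1), we take $\gamma_2=0$ and $c_2=\eta(u_2)-\kappa u_2$. By Legendre's relation, this $c_2$ is a nonzero integer multiple of $2\pi\sqrt{-1}/\omega$. We enlarge $k$ so that all $\gamma_l$ lie in $G(k)$.

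Suppose that the theorem is false. Then there is a transcendental number $\theta$ such that $c_1,\dots,c_n$ are algebraic over $\Q(\theta)$. Let $t$ be a large integer, and put
\[
D:=t^{6},\qquad J:=t^{32},\qquad H:=t^{33},\qquad U:=t^{66}.
\]
All implied constants below are independent of $t$.

\smallskip\noindent
{\it Step 1: The auxiliary function.}
We consider functions
\[
F=\sum_{i<D}\ \sum_{j<J}\ \sum_{l<J}p_{ijl}\,\theta^l\,x^iB_j,\qquad p_{ijl}\in\Z,\quad |p_{ijl}|\leq e^H,
\]
with indices starting at $0$. Let $a(m)$ be the Fourier coefficients of $\vartheta^{2D}\cdot F\circ\varphi$. Since $J\log J=o(H)$, Lemma~\ref{Fourier} gives
\begin{equation}\label{tail}
|a(m)|\leq\exp\Big(2H-\frac{m^2}{C_0D}\Big).
\end{equation}
Let $M:=\lceil\sqrt{4C_0DU}\,\rceil$, which is of order $t^{36}$. There are at least $e^{HDJ^2}=e^{t^{103}}$ vectors $(p_{ijl})$ with entries in $[0,e^H]$. By \eqref{tail}, the resulting vectors $(a(m))_{|m|\leq M}$ are covered by $e^{O(MU)}=e^{O(t^{102})}$ boxes of diameter $e^{-2U}$ in the maximum norm. So two of them lie in the same box. Taking the difference, we obtain integers $p_{ijl}$, not all zero, for which
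\[
|a(m)|\leq e^{-2U}\qquad(|m|\leq M).
\]
The corresponding $F$ is nonzero, because $\theta$ is transcendental.

Now let $|\z|=O(t^{26})$. The $m$th exponential in the Fourier series is at most $e^{O(|m|t^{26})}$. The terms with $|m|\leq M$ therefore contribute at most $e^{-2U+O(t^{62})}$. For $|m|>M$ we have $|m|/D\geq t^{30}$, and so by \eqref{tail} the $m$th term is at most $\exp(2H-m^2/2C_0D)$. Since $M^2/2C_0D\geq2U$, these terms contribute $O(e^{2H-2U})$. It follows that
\begin{equation}\label{small}
|\vartheta(\z)^{2D}F(\varphi(\z))|\leq e^{-3U/2}\qquad\text{for }|\z|=O(t^{26}).
\end{equation}

\smallskip\noindent
{\it Step 2: A small nonzero value.}
For $s\in\Z^n$, put
\[
\z_s:=\sum s_lu_l,\qquad \gamma_s:=\sum s_l\gamma_l,\qquad g_s:=\varphi(\z_s)=\gamma_s+\sum s_lc_l .
\]
The homomorphism $s\mapsto g_s$ is injective. In part (2) this follows by projecting to $E$. In part (1), the equation $g_s=0$ first gives $s_1=0$, and then $s_2c_2=0$.

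Let $\Omega$ be the set of the $g_s$ with $1\leq s_l\leq S_l$, where
\[
(S_1,S_2):=(t^{13},t^{26})\ \text{ in part (1)},\qquad
(S_1,S_2,S_3):=(t^{13},t^{13},t^{13})\ \text{ in part (2)}.
\]
In both cases $|\Omega|=t^{39}>4DJ$, and the image of $\Omega$ in $E$ has at least $t^{13}>2D$ elements. No $g_s$ with $s_1\neq0$ lies in $\Ga$. By Lemma~\ref{zero}, there is an $s$ with $1\leq s_l\leq2S_l$ and $F(g_s)\neq0$.

The function $|\sigma|^2\max(1,|\wp|)$ is continuous and has no zeros. By the quasi-periodicity of $\sigma$, it is at least $e^{-O(1+|\z|^2)}$. We have $|\z_s|=O(t^{26})$, and $\wp(\z_s)=x(\gamma_s)$ has logarithmic height $O(t^{26})$. Therefore $|\vartheta(\z_s)|^{2D}\geq e^{-O(t^{58})}$, and \eqref{small} gives
\begin{equation}\label{value}
0<|F(g_s)|\leq e^{-U}.
\end{equation}

\smallskip\noindent
{\it Step 3: Taking the norm.}
We apply Lemma~\ref{height} to $\gamma_s$, omitting $\gamma_2=0$ in part (1). The remaining $s_l$ are at most $2t^{13}$, and so the bound in that lemma is $e^{O(H)}$. By \eqref{Appell} we obtain a positive integer $\nu\leq e^{O(H)}$ for which
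\[
\nu F(g_s)=A(\theta,c_1,\dots,c_n).
\]
Here $A$ is a polynomial of degree less than $J$ in its first variable, and of total degree less than $J$ in the others. Its coefficients are integers of $k$ whose conjugates are at most $e^{O(H)}$.

Fix a nonzero $\delta\in\Z[\theta]$ such that every $\delta c_l$ is integral over $\Z[\theta]$. Then $\mu:=\delta^J\nu F(g_s)$ is nonzero and integral over $\Z[\theta]$. Its norm from $k(\theta,c_1,\dots,c_n)$ to $\Q(\theta)$ is thus $R_t(\theta)$ for some nonzero $R_t\in\Z[T]$.

Given $T_0\in\C$, we extend $\theta\mapsto T_0$ to a ring homomorphism from the integral closure of $\Z[\theta]$ in $\C$ to $\C$. It sends each algebraic integer to one of its conjugates. It sends each conjugate of $\delta c_l$ to a root of a monic polynomial whose coefficients are fixed polynomials in $T_0$. Such a root has absolute value at most $(2+|T_0|)^{O(1)}$. Hence every conjugate of $\mu$ is sent to a number of absolute value at most $e^{O(H)}(2+|T_0|)^{O(J)}$. A bound of the same form then holds for $|R_t(T_0)|$. Letting $T_0\to\infty$ shows that $\deg R_t=O(t^{32})$. Taking $|T_0|=1$ shows that the coefficients of $R_t$ are at most $e^{O(t^{33})}$.

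Finally, the conjugates of $\mu$ are themselves at most $e^{O(H)}$. By \eqref{value} we get
\[
\log|R_t(\theta)|\leq-t^{66}+O(t^{33}).
\]
Since $66>32+33$, Proposition~\ref{Gelfond} implies that $\theta$ is algebraic. This contradiction proves the theorem.
\end{proof}

\section{Theta lifts of Weierstrass mock modular forms}\label{lifts}

We return to the strong Weil curve $E/\Q$. The invariants of $\Lambda_E$ are rational. So the group $G$ of Section~\ref{vector} is defined over $\Q$, as is $\phi_E$. We fix nonzero periods $\omega,\omega'\in\Lambda_E$ with
\[
\overline{\omega}=\epsilon\omega,\qquad \overline{\omega'}=-\epsilon\omega',
\]
and we define $Z$ by \eqref{Zdef} with this $\omega$. By \eqref{Eis}, the difference $\calZ_E-Z$ is $\R$-linear and $\omega$-periodic. Therefore
\begin{equation}\label{real}
\calZ_E(u)=Z(u)\qquad(u\in\R\omega,\ u\notin\Lambda_E).
\end{equation}
We also note that
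\[
\psi:=\calZ_E-X_0=-w-S(\Lambda_E)\z-\frac{\pi}{a(\Lambda_E)}\overline{\z}
\]
is a smooth homomorphism $G(\C)\to\C$, and that $\psi(c)=-c$ for $c\in\Ga(\C)$.

\subsection{The weight 0 input}

\begin{lemma}\label{input}
There is an $M_E\in\Q(X_0(N))$ for which $W_E$ has no poles in $\h$ and has constant term $0$ at every cusp. For every such $M_E$, there is a morphism $\widetilde\phi\colon Y_0(N)\to G$ over $\Q$ which lifts $\phi_E$ and satisfies $W_E=\psi\circ\widetilde\phi$.
\end{lemma}

\begin{proof}
The function $\calZ_E+y/x$ is smooth at $0\in E$ and vanishes there. Let $M\in\Q(X_0(N))$. Then $W:=\calZ_E\circ\phi_E-M$ has no poles on $Y_0(N)$ exactly when, on $Y_0(N)$, the function $M$ is regular above $V_0$ and $M+(y/x)\circ\phi_E$ is regular above $V_1$. This says that $M=X_0\circ\widetilde\phi$ for a lift $\widetilde\phi$ of $\phi_E$, and in that case $W=\psi\circ\widetilde\phi$. Lifts over $\Q$ exist because $Y_0(N)$ is affine. We fix one, and it remains to adjust the constant terms of $W$.

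Let $\ell$ be a cusp. By the Manin--Drinfeld theorem $\phi_E(\ell)$ is torsion. Let $g_\ell$ be the unique torsion point of $G$ above it, so that $\psi(g_\ell)=0$. If $\phi_E(\ell)\neq0$, then the constant term of $W$ at $\ell$ is that of $X_0(g_\ell)-M$. Otherwise it is that of $-X_1\circ\widetilde\phi$. The Fourier expansions of functions in $\Qb(X_0(N))$ have algebraic coefficients, and $\Gal(\Qb/\Q)$ permutes the parameters $q_\ell$ at the cusps up to roots of unity. The constant terms of $W$ therefore form a Galois equivariant family of algebraic numbers.

Every family of algebraic constant terms is attained by a regular function on $Y_0(N)$ over $\Qb$. Indeed, suppose that the constant terms of all such functions satisfy a linear relation with coefficients $\alpha_\ell$. By Serre duality, there is a weakly holomorphic form of weight $2$ whose differential has the expansion $\alpha_\ell\,dq_\ell/q_\ell$ at each cusp $\ell$. A nonzero constant is not modular of weight $2$, so every $\alpha_\ell$ vanishes.

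We now choose a regular function with the same constant terms as $W$, average it over its Galois conjugates, and add the result to $M$.
\end{proof}

\subsection{Fourier expansion of the lift}

Let $\calQ_{m,h}$ be the set of integral binary quadratic forms $Q=[Na,b,c]$ of discriminant $m$ with $b\equiv h\pmod{2N}$. Let $\chi_\Delta$ be the generalized genus character of \cite[Section I.2]{GKZ}. For $\epsilon d>0$ we define the twisted Heegner divisor
\[
\mathcal{H}(d,h):=\sum_{Q\in\calQ^+_{\Delta d,rh}/\Gamma_0(N)}\frac{\chi_\Delta(Q)}{w_Q}\,(z_Q).
\]
Here the superscript $+$ selects the positive definite forms, $z_Q\in\h$ is the root of $Q(z,1)$, and $w_Q\in\{1,2,3\}$ is the order of the stabilizer of $Q$ in $\Gamma_0(N)/\{\pm1\}$. For $\epsilon d<0$ we define the twisted cycle integral
\[
\lambda(\Delta,r;d,h):=\sum_{Q\in\calQ_{\Delta d,rh}/\Gamma_0(N)}\chi_\Delta(Q)\int_{c_Q}d\calE_E ,
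\]
where $c_Q$ is the oriented geodesic attached to $Q$, taken modulo its stabilizer.

We need the following description of the lift. It is contained in \cite[Theorems 4.1, 4.3 and 4.5]{AGOR} and in \cite[Theorem 5.1 and Section 6]{AS}, which hold for every $N$. The function $\calI_{\Delta,r}(\tau,W_E)$ is a harmonic Maass form of weight $1/2$. After multiplication by a nonzero algebraic constant, which fixes our normalization of $f_E$, its coefficients are
\begin{align}
c_E^+(d,h)&=\frac{1}{\sqrt d}\,W_E\big(\mathcal{H}(d,h)+\epsilon\,\mathcal{H}(d,-h)\big)&&(\epsilon d>0),\label{trace}\\
b_E(d,h)&=C_1\cdot\frac{\pi}{a(\Lambda_E)}\cdot\lambda(\Delta,r;d,h)&&(\epsilon d<0).\label{cycle}
\end{align}
Here $C_1$ is a nonzero algebraic constant, and $W_E$ is extended linearly to divisors. In \eqref{trace} we follow the signs of \cite{AS}, where the sum over negative definite forms is subtracted from the sum over positive definite forms. We have rewritten it using $\chi_\Delta(-Q)=-\epsilon\chi_\Delta(Q)$. Formula \eqref{cycle} says that the shadow is a Shintani lift of $\xi_0W_E$, and it uses that
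\[
\xi_0W_E(z)\,dz=-\frac{2\pi i}{a(\Lambda_E)}\,d\calE_E .
\]

\begin{proposition}\label{shadow}
Every $b_E(d,h)$ lies in $\Qb\cdot\pi/\omega$. If $(d,h)$ is admissible and $\epsilon d<0$, then $b_E(d,h)\neq0$ if and only if $L(E_d,1)\neq0$.
\end{proposition}

\begin{proof}
Each $c_Q$ is closed or joins two cusps. By the Manin--Drinfeld theorem, $\lambda:=\lambda(\Delta,r;d,h)$ lies in $\Q\Lambda_E$. The involution $[Na,b,c]\mapsto[-Na,b,-c]$ of $\calQ_{\Delta d,rh}$ multiplies $\chi_\Delta$ by $\sgn(\Delta)=-\epsilon$, and it replaces the oriented geodesic $c_Q$ by its image under $z\mapsto-\overline z$. Since $\calE_E(-\overline z)=\overline{\calE_E(z)}$, we get $\overline\lambda=-\epsilon\lambda$. Hence $\lambda\in\Q\omega'$. As $a(\Lambda_E)\in\Q\cdot i\omega\omega'$, the first claim follows from \eqref{cycle}.

The second claim is a form of Waldspurger's theorem, and we recall the argument (see \cite[Section II.4]{GKZ}). Consider the matrix $\lambda(d_1,h_1;d_2,h_2)$, indexed by the admissible pairs with $\epsilon d_j<0$. It is symmetric, since $\chi_{d_1}=\chi_{d_2}$ on $\calQ_{d_1d_2,h_1h_2}$. Each row consists of coefficients of a Shintani lift of $F_E$. All of these lifts are multiples of the weight $3/2$ newform corresponding to $F_E$ (see \cite{SZ,Sk} and \cite[Section 5]{AGOR}), so the matrix has rank at most $1$. Its diagonal entry at $(d,h)$ is the sum over the forms $[0,d,c]$ with $c$ modulo $d$. By Birch's formula this is $\pm\sqrt d\,L(E_d,1)$. Therefore
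\[
\lambda^2=\pm\sqrt{\Delta d}\,L(E_\Delta,1)L(E_d,1),
\]
and we conclude by \eqref{Delta}.
\end{proof}

For a fundamental discriminant $d$, let $\varepsilon_d$ be the character $\varsigma\mapsto\varsigma(\sqrt d)/\sqrt d$ of $\Gal(\Qb/\Q)$.

\begin{proposition}\label{holo}
Suppose that $\epsilon d>0$. There is a $u=u(d,h)\in\C$ whose image $P$ in $E$ is defined over $\Qb$, and for which the following are true:

\smallskip\noindent
(1) If $P$ is torsion, then $c_E^+(d,h)\in\Qb$. Otherwise we have $6\sqrt d\,c_E^+(d,h)-Z(u)\in\Qb$.

\smallskip\noindent
(2) If $(d,h)$ is admissible, then $\Gal(\Qb/\Q)$ acts on $P$ through $\varepsilon_d$. Moreover, $P$ is torsion if and only if $L'(E_d,1)=0$, and in that case $c_E^+(d,h)\in\Q$.
\end{proposition}

\begin{proof}
We extend $\widetilde\phi$ additively to divisors, and we put
\[
\gamma_0:=\widetilde\phi\big(6\mathcal{H}(d,h)\big)\in G(\Qb),\qquad \gamma:=\gamma_0+\epsilon\overline{\gamma_0}.
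\]
Complex conjugation acts on Heegner points by $[Na,b,c]\mapsto[Na,-b,c]$. It therefore takes $\mathcal{H}(d,h)$ to $\mathcal{H}(d,-h)$. Since $\psi$ is a homomorphism, Lemma~\ref{input} and \eqref{trace} give
\begin{equation}\label{psi}
6\sqrt d\,c_E^+(d,h)=\psi(\gamma).
\end{equation}
Let $P_0$ and $P$ be the images of $\gamma_0$ and $\gamma$ in $E$. If $u_0\in\C$ represents $P_0$, then $u:=u_0+\epsilon\overline{u_0}$ represents $P$, and it lies in $\R\omega$. If $P$ is not torsion, then \eqref{real} gives $\psi(\gamma)=Z(u)-X_0(\gamma)$, and $X_0(\gamma)$ is algebraic. If $mP=0$ with $m\geq1$, then $m\gamma\in\Ga(\Qb)$, and
\begin{equation}\label{torsion}
\psi(\gamma)=-X_1(m\gamma)/m\in\Qb .
\end{equation}
This proves (1).

Now let $(d,h)$ be admissible. Let $\mathcal{O}$ be the order of discriminant $\Delta d$ in the imaginary quadratic field $K:=\Q(\sqrt{\Delta d})$. Its conductor is prime to $N$, and every prime dividing $N$ splits in $K$. Every prime dividing the conductor of $\mathcal{O}$ divides $\Delta$, so $\chi_\Delta$ vanishes on the imprimitive forms. By the theory of complex multiplication (see \cite{Gr,GKZ}), the remaining points of $\mathcal{H}(d,h)$ form one simply transitive orbit of $\operatorname{Pic}(\mathcal{O})$, and they all have the same $w_Q$. Up to a common sign, the values $\chi_\Delta(Q)$ are given by the ring class character $\chi$ which cuts out $K(\sqrt d)$. The conductor-discriminant formula shows that $\chi$ is primitive.

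It follows that $\Gal(\Qb/K)$ acts on $\gamma_0$ and $\overline{\gamma_0}$, and so on $\gamma$, through $\varepsilon_d$. We also have $\overline\gamma=\epsilon\gamma=\sgn(d)\gamma$. Hence all of $\Gal(\Qb/\Q)$ acts on $\gamma$, and so on $P$, through $\varepsilon_d$. If $P$ is torsion, then \eqref{torsion} shows that $\psi(\gamma)\in\Q\sqrt d$. By \eqref{psi} we get $c_E^+(d,h)\in\Q$.

The Fricke involution also takes $\mathcal{H}(d,h)$ to $\mathcal{H}(d,-h)$. It changes $\phi_E$ into $\epsilon\phi_E$ plus a torsion point. Thus $P-2P_0$ is torsion. Under the conditions on $K$, $\mathcal{O}$ and $\chi$ that we have just checked, the Gross--Zagier formula \cite{GZ} holds in the form proved by Cai, Shu and Tian \cite[Theorem 1.1]{CST}. It states that the N\'eron--Tate height of $P_0$ is a positive multiple of $L'(E/K,\chi,1)$. We have $L(E/K,\chi,s)=L(E_d,s)L(E_\Delta,s)$ and $L(E_d,1)=0$, so this derivative equals $L'(E_d,1)L(E_\Delta,1)$. In view of \eqref{Delta}, this proves (2).
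\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\epsilon d>0$, and let $u$ and $P$ be as in Proposition~\ref{holo}. If $P$ is torsion, then $c_E^+(d,h)$ is algebraic. Otherwise $u\notin\Q\Lambda_E$ is an algebraic point. For every nonzero coefficient $b$ of the shadow, Propositions~\ref{shadow} and~\ref{holo}~(1) then give
\[
\Qb\big(c_E^+(d,h),\,b\big)=\Qb\big(Z(u),\,\pi/\omega\big).
\]
This field has transcendence degree $2$ by Theorem~\ref{zeta}~(1). This proves (3).

For admissible pairs, the same propositions show that $P$ has infinite order exactly when $L'(E_d,1)\neq0$, and that $b_E(d',h')\neq0$ exactly when $L(E_{d'},1)\neq0$. If both conditions hold, then the two coefficients are algebraically independent by the previous paragraph. If the first fails, then $c_E^+(d,h)\in\Q$. If the second fails, then $b_E(d',h')=0$. This proves (1).

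In the situation of (2), the points $P_j$ attached to the pairs $(d_j,h_j)$ are nonzero in $E(\Qb)\otimes\Q$. They are eigenvectors for the three distinct characters $\varepsilon_{d_j}$, so they are linearly independent. Thus the $u(d_j,h_j)$ are $\Q$-linearly independent modulo $\Q\Lambda_E$. The claim now follows from Proposition~\ref{holo}~(1) and Theorem~\ref{zeta}~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{main}~(1), applied with $(d',h')=(\Delta,r)$, shows that $c_E^+(d)$ is transcendental for every $d\in\calD$. If there were two exceptions $d_1$ and $d_2$ for some $d$, then $c_E^+(d_1)$ and $c_E^+(d_2)$ would both be algebraic over $\Q(c_E^+(d))$. This contradicts Theorem~\ref{main}~(2).
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$. Here $\epsilon=1$, and we may take $\Delta=-3$ and $\omega=2.9934586\dots$. The following values are taken from \cite[Section 6]{AGOR}, where the lift is scaled to have principal part $q^{-3}$ in the scalar-valued normalization.
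\[
\begin{array}{|r|c|c|}
\hline
d & c^+(d) & L'(E_d,1)\\
\hline
1 & -0.2817617849\dots & 0.3059997738\dots\\
12 & -0.4885272382\dots & 4.2986147986\dots\\
21 & -0.1727392572\dots & 9.0023868003\dots\\
\hline
\end{array}
\]
The three numbers in the middle column were known to be transcendental. By Theorem~\ref{main} and Proposition~\ref{shadow}, each of them is algebraically independent of $\pi/\omega=1.04948\dots$, and at least two of them are algebraically independent of each other.
\end{example}

\begin{example}
The curve $E\colon y^2=x^3+4x$ has conductor $32$, which is not square-free. It is isogenous to the congruent number curve. We have $\epsilon=-1$, and $\omega$ is an algebraic multiple of $\Gamma(1/4)^2/\sqrt\pi$. If $p\equiv7\pmod8$ is prime, then $-p$ is a square modulo $128$, and $L'(E_{-p},1)\neq0$ (see \cite{Ti}). It follows that for every such prime the two numbers
\[
c_E^+(-p)\qquad\text{and}\qquad \Gamma(1/4)^4/\pi^3
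\]
are algebraically independent.
\end{example}

\end{document}
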